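# Optimal Likelihood-Free Testing over General Classes and Learning of Weak Predictors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by simulation-based inference, this paper studies the problem of deciding which of two unknown distributions generated $m$ observations, given $n$ simulated draws from each. The feasible pairs $(m,n)$ were previously known only for particular classes of distributions. We characterize them for every class, up to absolute constants: error probability $e^{-L}$ is attainable if and only if one can learn, with comparable confidence, a predictor of the origin of a single draw that explains a fraction $L/(m\wedge n)$ of the variance of its label. Training a predictor and testing on held-out data is therefore always minimax rate optimal, for likelihood-free and for two-sample testing. In the Gaussian sequence model, the feasible region of an arbitrary parameter set is determined by a minimax estimation quantity. For convex sets of means and convex classes of bounded densities, simulations can always be exchanged for observations at least at a reciprocal rate.

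## 1 Introduction

In many experiments the competing hypotheses are available only through simulators (Cranmer, Brehmer and Louppe, 2020). The basic testing problem of this kind goes back to Ziv (1988) and Gutman (1989). One observes independent samples

$$X\sim P^{n},\qquad Y\sim Q^{n},\qquad Z\sim R^{m}, \tag{1}$$

where $(P,Q)$ is an unknown member of a known collection $\Omega$, and tests

$$H_0:R=P,\qquad H_1:R=Q. \tag{2}$$

Typically $\Omega$ consists of all pairs from some class that are at least $\epsilon$ apart. The aim is to find the pairs $(m,n)$ for which a reliable test exists.

Gerber and Polyanskiy (2024) found this region for smooth densities, discrete distributions and Sobolev ellipsoids. For their regular classes it has the product form

$$m\gtrsim\epsilon^{-2},\qquad n\gtrsim n_0,\qquad mn\gtrsim n_0^2, \tag{3}$$

where $n_0$ is the sample size needed for goodness-of-fit or two-sample testing. Gerber, Han and Polyanskiy (2023) obtained the dependence on the error probability for these classes, and showed that tests based on a trained classifier are optimal or nearly so. Jia and Polyanskiy (2025) treated quadratically convex orthosymmetric sets and $\ell_p$ bodies in the Gaussian sequence model, and discovered that (3) can fail to describe the region. Kumar, Pote and Scarlett (2026) allowed unequal simulation budgets for discrete distributions, with results up to logarithmic factors.

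Each of these results rests on tests and least favorable priors designed for the class at hand. To our knowledge, two questions have remained open. What determines the region for a general class, or even for a general convex set of normal means? And is the usual practice of training a predictor and evaluating it on fresh data optimal in general? The second question also arises in two-sample testing; see Friedman (2004), Kim et al. (2021) and Kübler et al. (2022).

Our problem is related to the treatment of simultaneous signals by Cai and Tan (2015). They obtain optimal tests from estimators of a product functional of two sequences. Problem (2) has the same structure: $H_1$ says that the signal $Q-P$ in the simulations is simultaneously present in $R-P$. We test with the product of an estimate of the first signal and an independent unbiased estimate of the second. For the converse, we regard a training set as a sequence of points and a sequence of labels, hold the points fixed, and randomize the labels.

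The paper makes three contributions.

1. For every $\Omega$, testing is equivalent to a least squares prediction problem. The equivalence holds up to absolute constants, simultaneously in $m$, $n$ and the logarithm of the error probability. This answers both questions above.
2. For every set of normal means, the region is determined by the largest guaranteed improvement over the zero estimator. We evaluate it for sparse vectors and for $\ell_p$ bodies.
3. The region (3), with $n_0$ the two-sample complexity, is achievable for every compact convex set of means and for general convex classes of bounded densities.

Section 2 treats general classes, Section 3 the Gaussian sequence model, and Section 4 convex classes. Section 5 is a discussion. The two main theorems are proved in Section 6 and the remaining results in Appendix A.

## 2 Optimal Testing over General Classes

We first fix notation. Write $k=m\wedge n$ and $Pf=\int f\,dP$. The letters $c$ and $C$ denote positive constants that may change between occurrences. They are absolute unless stated otherwise. For two sets of integer pairs, $\mathcal A\asymp\mathcal B$ means that $C\mathcal A\subset\mathcal B$ and $C\mathcal B\subset\mathcal A$ for an integer $C$.

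Let $\Omega$ be any nonempty collection of pairs of distributions on a measurable space, such that $(P,Q)\in\Omega$ implies $(Q,P)\in\Omega$. A test is a measurable function $\psi(X,Y,Z)\in[0,1]$, interpreted as the probability of rejecting $H_0$. For an integer $L\ge2$, the *testing region* is

$$\mathcal R_L(\Omega)=\{(m,n): k\ge L,\ \text{some test has both error probabilities at most } e^{-L}\text{ throughout }\Omega\}.$$

The restriction $k\ge L$ costs only a constant factor whenever $\Omega$ contains a pair at total variation distance at most $1/2$. Indeed, changing the law of $Z$, or exchanging the laws of $X$ and $Y$, then shows that $2e^{-L}\ge4^{-k}$, so $k\ge L/3$.

A *labeled point* $(U,\ell)$ consists of a uniform sign $\ell$ and a draw $U$, taken from $P$ if $\ell=1$ and from $Q$ if $\ell=-1$. The *gain* of a bounded function $f$ is

$$G(f)=1-E(\ell-f(U))^2=Pf-Qf-\tfrac12(Pf^2+Qf^2). \tag{4}$$

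This is the fraction of the variance of the label that $f$ explains. A *learner* is a possibly randomized rule that maps samples to a function $\hat f$, jointly measurably. The *learning region* $\mathcal L_L(\Omega)$ consists of all $(m,n)$ with $k\ge L$ for which some learner, given $m+n$ draws from $P$ and $n$ draws from $Q$, satisfies

$$\inf_{(P,Q)\in\Omega}\Pr\{G(\hat f)\ge L/k\}\ge1-\tfrac12e^{-L}.$$

We will show that

$$\mathcal R_L(\Omega)\asymp\mathcal L_L(\Omega), \tag{5}$$

with a constant that depends on neither $\Omega$ nor $L$. This requires us to

(a) construct a test from a learner, and

(b) construct a learner from an arbitrary test.

### 2.1 From Learning to Testing

Call $f$ a *$\gamma$-witness* for $(P,Q)$ if it is square integrable under both laws and

$$Pf>Qf,\qquad (Pf-Qf)^2\ge2\gamma\,(\mathrm{Var}_Pf+\mathrm{Var}_Qf).$$

By (4) and the inequality between arithmetic and geometric means, $G(f)\ge\gamma>0$ implies that $f$ is a $\gamma$-witness.

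Given a learner, we build a test as follows. As its first sample, give the learner $m+n$ of the $Y$'s if $m<n$, and $m+n$ of the $Z$'s if $m\ge n$. As its second sample, give it $n$ of the $X$'s. From unused data, form $25L$ blocks of $Z$'s and $25L$ blocks of $X$'s, each of size $\lceil5k/L\rceil$. Let $\hat R_j$ and $\hat P_j$ be their empirical measures, and set

$$T_j=\int\hat f\,d(\hat R_j-\hat P_j),\qquad \psi^*=\mathbf 1\{\text{at least }70\%\text{ of the }T_j\text{ are positive}\}. \tag{6}$$

**Theorem 1 (General Classes: Upper Bound).** *Let $k\ge L$. Suppose that, for each $(P,Q)\in\Omega$, a learner given $m+n$ draws from $P$ and $n$ from $Q$ returns an $(L/k)$-witness with probability at least $1-\frac12e^{-L}$. Then $\psi^*$ has both error probabilities at most $e^{-L}$, and its sample sizes are at most $(152m,152n)$. In particular, $152\,\mathcal L_L(\Omega)\subset\mathcal R_L(\Omega)$.*

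Theorem 1 is the routine direction. The link between squared loss and the signal-to-noise ratio of a witness appears in Kübler et al. (2022).

### 2.2 From Testing to Learning

A general test may use interactions of every order among the observations, while (6) scores them one at a time. The next theorem, our main result, shows that such interactions save at most a constant factor.

**Theorem 2 (General Classes: Lower Bound).** *There is an absolute constant $C$ such that $C\,\mathcal R_L(\Omega)\subset\mathcal L_L(\Omega)$ for every $\Omega$ and every $L\ge2$.*

Turning a distinguisher into a predictor is the idea behind the next-bit argument of Yao (1982). A related statement for repeated samples, in terms of circuit size, is due to Marcussen, Putterman and Vadhan (2025). Here the predictor has to be learned from a constant multiple of the original data, with failure probability of order $e^{-L}$.

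Two difficulties arise. First, a test for (2) has no guarantee on mixtures of $P$ and $Q$, which is what random labels produce. We overcome this by subsampling and reverse hypercontractivity. Second, the next-bit argument controls only an expected gain, which could come from a rare training sample. We overcome this by symmetrizing the predictor and running the argument conditionally on its failure.

**Corollary 1 (Two-Sample Testing).** *Let $m\ge n\ge L$. Suppose that some test based on samples of sizes $m$ and $n$ has error probability at most $e^{-L}$ under every alternative in $\Omega$ and under every null $(P,P)$ with $P$ occurring in $\Omega$. Then a test of the form (6) does the same with sizes $Cm$ and $Cn$.*

*Proof.* Applied to $(Z,X)$, the given test solves (2). Now use Theorems 2 and 1. For $m\ge n$, the test (6) looks only at $Z$ and $X$. ∎

**Remark 1.** The learner in Theorem 2 depends on $\Omega$ only through the given test. It succeeds at every pair for which that test succeeds in both orders. Any adaptivity or local optimality of this kind is therefore inherited by (6).

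## 3 Optimal Testing in the Gaussian Sequence Model

Let $P=N(\mu,I)$ and $Q=N(\theta,I)$ with $\mu,\theta\in\ell_2$, and write $\delta=\mu-\theta$. For $\Gamma\subset\ell_2$, let $\Omega(\Gamma,\epsilon)$ consist of the pairs with $\mu,\theta\in\Gamma$ and $\|\delta\|\ge\epsilon$. In this section $L=2$.

### 3.1 Arbitrary Parameter Sets

In this model the condition in probability can be replaced by one in expectation. Define

$$A_\epsilon(N,n)=\sup_{\hat\delta}\ \inf_{\Omega(\Gamma,\epsilon)}\big\{\|\delta\|^2-E\|\hat\delta-\delta\|^2\big\}, \tag{7}$$

where $\hat\delta$ is based on $N$ draws from $P$ and $n$ from $Q$. We call the expression in braces the *improvement* of $\hat\delta$.

**Theorem 3 (Gaussian Sequence Model).** *For every $\Gamma$ and $\epsilon>0$ with $\Omega(\Gamma,\epsilon)$ nonempty,*

$$\mathcal R_2(\Omega(\Gamma,\epsilon))\asymp\{(m,n): k\,A_\epsilon(m+n,n)\ge1\}.$$

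*The region is attained by (6) with a linear function $\hat f$.*

No convexity, symmetry or compactness is assumed. Any estimator bounds (7) from below. Any prior on $\Omega(\Gamma,\epsilon)$ with a finite second moment bounds it from above, by

$$A_\epsilon(N,n)\le E\,\|E(\delta\mid\text{data})\|^2. \tag{8}$$

### 3.2 Phase Transitions in the Testing Region

**Theorem 4 (Sparse Vectors and $\ell_p$ Bodies).**

(a) *Let $\Gamma=\{\theta\in\mathbb R^d:\|\theta\|_0\le s\}$ with $1\le s\le d$. Then*

$$\mathcal R_2(\Omega(\Gamma,\epsilon))\asymp\Big\{(m,n): k\epsilon^2\ge1,\ \ n\epsilon^2\ge s\log\Big(1+\frac d{s\,k\epsilon^2}\Big)\Big\}.$$

(b) *Let $\Gamma=\{\theta:\sum_i(i^\beta|\theta_i|)^p\le1\}$ with $0<p<2$ and $\beta>0$, and let $\epsilon\le1$. Put $d_n=(\epsilon^2n^{1-p/2})^{-1/(\beta p)}$. Then, with constants depending only on $p$ and $\beta$,*

$$\mathcal R_2(\Omega(\Gamma,\epsilon))\asymp\{(m,n): k\epsilon^2\ge1,\ \ kn\epsilon^4\ge d_n\}.$$

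**Remark 2.** In (a) there is a transition at $k\epsilon^2\asymp d/s$. Above it, the boundary is the product law $kn\asymp d/\epsilon^4$. Below it, the number of observations needed falls exponentially in $n\epsilon^2/s$. At $k\epsilon^2\asymp1$ the boundary meets the estimation rate $n\epsilon^2\asymp s\log(1+d/s)$. Related asymptotic boundaries for sparse classification were found by Ingster, Pouet and Tsybakov (2009).

**Remark 3.** For convex $\ell_p$ bodies, the exponents in (b) are those of Jia and Polyanskiy (2025). Part (b) has no logarithmic factors and also covers $p<1$. In both parts the estimator thresholds the simulated difference coordinate by coordinate. As in the dense regime of Cai and Tan (2015), a coordinate is retained when it is large in just one of the two sequences.

## 4 The Trade-off over Convex Classes

Theorem 4 shows that simulations can be worth more than (3) predicts. We now show that, under convexity, they are never worth less. We consider two settings.

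(D) Let $\nu$ be a probability measure with $L^2(\nu)$ separable. Let $\mathcal P\subset L^2(\nu)$ be a closed convex set of densities, bounded by $B$, that contains the constant density $1$. Let $\Omega(\epsilon)$ consist of the pairs in $\mathcal P$ at total variation distance at least $\epsilon$. Any $L\ge2$ is allowed.

(G) Let $\Gamma\subset\ell_2$ be compact and convex, let $\Omega(\epsilon)=\Omega(\Gamma,\epsilon)$, and let $L=2$.

**Theorem 5 (Convex Classes).** *In either setting, suppose that $(m,n)\in\mathcal R_L(\Omega(\epsilon/6))$ with $m\le n$. Then, for every integer $T\ge1$,*

$$C\,(m_T,\ Tn+m_T)\in\mathcal R_L(\Omega(\epsilon)),\qquad m_T=\lceil m/T+L/\epsilon^2\rceil.$$

*The constant depends only on $B$ in setting (D) and is absolute in setting (G).*

**Remark 4.** Suppose that $n_0\ge L$ draws per sample suffice for two-sample testing at separation $\epsilon/6$ and error $e^{-L}$. Apply the theorem to $(n_0,n_0)$ with $T=\lfloor n/n_0\rfloor$. It follows that, up to constants, testing is possible whenever

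$$m\wedge n\ge L/\epsilon^2,\qquad n\ge n_0,\qquad mn\ge n_0^2.$$

The lower bounds of Gerber and Polyanskiy (2024) show that this rate of exchange cannot be improved in general.

## 5 Discussion

Likelihood-free testing and weak prediction have the same sample complexity over every class. For a general class, (5) is an equivalence between two problems rather than a closed formula. Theorems 4 and 5 illustrate how this viewpoint yields explicit rates and general laws.

The results have three limitations. The constants are large, and the learner of Theorem 2 is not computationally efficient. Theorem 3 concerns a fixed error probability. Finally, our predictors are real-valued. Restricting them to binary outputs can cost a logarithmic factor even when $P$ and $Q$ are known (Pensia, Jog and Loh, 2024).

## 6 Proofs of Theorem 1 and Theorem 2

We use two standard tools. First, for odd $r$, a majority vote of $r$ independent copies of a test with errors at most $e^{-L}$ has errors at most

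$$2^re^{-rL/2}\le e^{-rL/7}. \tag{9}$$

The second is the reverse hypercontractive inequality of Borell (1982). For the two-function form, see Mossel et al. (2006).

**Lemma 1.** *Let $(\xi_i,\xi_i')$ be independent pairs, either all of uniform signs or all jointly Gaussian with standard marginals, with correlation $1/2$ within each pair. Then, for nonnegative measurable $f$ and $g$,*

$$E\,f(\xi)g(\xi')\ge\big(E\sqrt{f(\xi)}\big)^2\big(E\sqrt{g(\xi')}\big)^2.$$

The inequality extends from finitely to countably many coordinates by truncation and martingale convergence.

### 6.1 Proof of Theorem 1

Given $\hat f$, the $T_j$ are independent. Under $H_0$ each is symmetric about zero, so $\Pr(T_j>0\mid\hat f)\le1/2$. Hoeffding's inequality bounds the type I error by $\exp(-2\cdot25L\cdot0.2^2)=e^{-2L}$.

Under $H_1$ the learner is run on the pair $(Q,P)\in\Omega$. If $\hat f$ is an $(L/k)$-witness for this pair, Chebyshev's inequality gives

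$$\Pr(T_j\le0\mid\hat f)\le\frac{k}{2L\lceil5k/L\rceil}\le\frac1{10}.$$

The type II error is therefore at most $\frac12e^{-L}+e^{-2L}\le e^{-L}$.

Since $k\ge L$, the blocks use at most $150k$ draws from each of $Z$ and $X$. Training uses at most $2m$ of the $Z$'s and at most $2n$ draws from each simulator. ∎

### 6.2 Proof of Theorem 2

Let $(m,n)\in\mathcal R_L(\Omega)$. By (9) with $r=427$, there is a test $\psi$ with sample sizes $(rm,rn)$ and errors at most $e^{-61L}$. Put $K=8rk$. Fix $(P,Q)\in\Omega$, and let $M$ be the law of a labeled point. None of the constructions below depends on $(P,Q)$.

*Step 1: recognizing the orientation of the labels.* If $m\le n$, let $W=(X,Y)\sim P^{rn}\otimes Q^{rn}$. If $m>n$, let $W=Z\sim P^{rm}$.

For a finite labeled sequence $(u,\ell)$, let $u^+$ and $u^-$ be the first $rk$ points labeled $1$ and $-1$, respectively. Define

$$\phi_W(u,\ell)=\begin{cases}[1-\psi(X,Y,u^+)]\,\psi(X,Y,u^-)&\text{if }m\le n,\\ [1-\psi(u^+,u^-,Z)]\,\psi(u^-,u^+,Z)&\text{if }m>n.\end{cases}$$

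Set $\phi_W=0$ if either label occurs fewer than $rk$ times. Reversing the labels exchanges $u^+$ and $u^-$. Since $(1-a)b+(1-b)a\le1$ on $[0,1]^2$, we have

$$\phi_W(u,\ell)+\phi_W(u,-\ell)\le1. \tag{10}$$

For a sequence of length $K$, let $\bar\phi_W(u,\ell)=E_I\,\phi_W(u_I,\ell_I)$, where $I$ is a uniformly random subset of $\{1,\dots,K\}$.

Suppose that $(U,\ell)\sim M^K$ is independent of $W$. The number of retained points with a given label is Binomial$(K,1/4)$, and is below $rk=K/8$ with probability at most $e^{-K/32}$. If both labels occur often enough, then $U^+\sim P^{rk}$ and $U^-\sim Q^{rk}$ independently. The guarantee for $\psi$ applies to both $(P,Q)$ and $(Q,P)$. As $k\ge L$, we obtain

$$E[1-\bar\phi_W(U,\ell)]\le2e^{-61L}+2e^{-K/32}\le e^{-60L}.$$

Let $\eta=e^{-57L}$ and define

$$S=S(W,u)=\{\ell\in\{\pm1\}^K:\bar\phi_W(u,\ell)\ge1-\eta\}.$$

By Markov's inequality, the true labels satisfy

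$$\Pr\{\ell\notin S(W,U)\}\le e^{-3L}. \tag{11}$$

*Step 2: the set $S$ is small.* Fix any $W$ and $u$, and let $\lambda$ be the uniform measure on $\{\pm1\}^K$. Draw $\xi\sim\lambda$ and $I$ independently. Let $\xi'$ agree with $\xi$ on $I$ and consist of fresh uniform signs elsewhere. Then $(\xi,\xi')$ is as in Lemma 1, and each of $\xi$ and $\xi'$ is separately independent of $I$.

Since $\xi_I=\xi'_I$, inequality (10) gives

$$1\le[1-\phi_W(u_I,\xi_I)]+[1-\phi_W(u_I,-\xi_I')].$$

Multiply by the indicator of $\{\xi\in S,\,-\xi'\in S\}$ and take expectations. This gives

$$\Pr\{\xi\in S,\,-\xi'\in S\}\le2\,E\big[\mathbf 1_S(\xi)\,(1-\bar\phi_W(u,\xi))\big]\le2\eta.$$

By Lemma 1 the left side is at least $\lambda(S)^4$. Hence, for all $W$ and $u$,

$$\lambda(S)\le(2\eta)^{1/4}\le e^{-14L}. \tag{12}$$

*Step 3: predicting labels one at a time.* Let $H=\frac12+\frac12\mathbf 1_S/\lambda(S)$ if $S$ is nonempty, and let $H=1$ otherwise. Then $H$ has mean one under $\lambda$, and $\frac12\le H\le2^K$.

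Let $H_j$ be the average of $H$ over $\ell_{j+1},\dots,\ell_K$. The ratio $H_j/H_{j-1}$ is positive and has average one over $\ell_j$. It therefore equals $1+\ell_jg_j$, where $|g_j|<1$ and $g_j$ depends only on $W$, $u$ and $\ell_1,\dots,\ell_{j-1}$. Thus

$$\log H=\sum_{j=1}^K\log(1+\ell_jg_j). \tag{13}$$

This is the factorization used in testing by betting; see, for example, Shekhar and Ramdas (2024).

The learner draws $W$ and, independently, $2K$ labeled points $V_i=(U_i,\ell_i)$. For $j\le K$, it forms

$$f_j(x)=\tfrac14\,g_j(W;\ U_1,\dots,U_{j-1},x,U_{j+1},\dots,U_K;\ \ell_1,\dots,\ell_{j-1}).$$

Its output $\hat f$ is the average of $K^{-1}\sum_jf_j$ over all $(2K)!$ orderings of $V_1,\dots,V_{2K}$.

*Step 4: the gain is large with high probability.* Let $\mathcal B=\{G(\hat f)<L/K\}$. Suppose, for a contradiction, that $\Pr(\mathcal B)>e^{-2L}$. Write $\tilde P$ and $\tilde E$ for probability and expectation conditional on $\mathcal B$. The event $\mathcal B$ is invariant under permutations of the $V_i$, so they are exchangeable given $W$ under $\tilde P$.

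Define

$$e_i=\tilde E\,\mathrm{KL}\big(\tilde P(V_i\in\cdot\mid W,V_1,\dots,V_{i-1})\,\big\|\,M\big).$$

These conditional laws exist because $\tilde P$ has a density with respect to a product measure. The chain rule gives $\sum_{i\le2K}e_i\le\log(1/\Pr(\mathcal B))<2L$. Exchangeability and convexity of relative entropy show that $e_i$ is nondecreasing in $i$. Therefore

$$Ke_K\le2L. \tag{14}$$

Fix $j\le K$, and condition on $W$ and on $V_i$ for $i\le K$, $i\ne j$. This determines $f_j$. By exchangeability, the conditional law of $V_j$ has expected relative entropy $e_K$ from $M$.

We apply the variational inequality $\int h\,dM'\le\mathrm{KL}(M'\|M)+\log\int e^h\,dM$ with $h(x,\ell)=\frac12\log(1+4\ell f_j(x))$. Since $\sqrt{1+4y}\le1+2y-y^2$ for $|y|\le1/4$, we have $\int e^h\,dM\le1+G(f_j)$. It follows that

$$\tfrac12\,\tilde E\log(1+\ell_jg_j)\le e_K+\tilde E\,G(f_j).$$

Sum over $j$ and use (13) and (14). Since $G$ is concave and the $V_i$ are exchangeable,

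$$K\,\tilde E\,G(\hat f)\ \ge\ \sum_{j=1}^K\tilde E\,G(f_j)\ \ge\ \tfrac12\tilde E\log H-2L,$$

where $H$ is evaluated at $W,V_1,\dots,V_K$.

By (11), $\tilde P(\ell\notin S)\le e^{2L}e^{-3L}\le\frac12$. By (12), $\log H\ge14L\,\mathbf 1_S-\log2$. Thus $\tilde E\log H\ge7L-\log2\ge6L$, and so $\tilde E\,G(\hat f)\ge L/K$. This contradicts the definition of $\mathcal B$.

Hence $G(\hat f)\ge L/(8rk)$ with probability at least $1-e^{-2L}\ge1-\frac12e^{-L}$. The learner uses at most $17r(m+n)$ draws from $P$ and $17rn$ from $Q$. Therefore $17r\,(m,n)\in\mathcal L_L(\Omega)$. ∎

## Appendix A Additional Proofs

Below, $\xi$ and $\xi'$ denote standard Gaussian sequences independent of the data.

### A.1 Proof of Theorem 3

*Proof of the lower bound.* Let $\psi$ have errors at most $e^{-2}<1/4$ at $(m,n)$. We define a random function $F_W$ of $k$ draws.

- If $m\le n$, take $W=(X,Y)$ and $F_W(u)=1-\psi(X,Y,u)$.
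- If $m>n$, take $W=(X,Z)\sim P^{n+m}$ and $F_W(u)=\frac12[1+\psi(X,u,Z)-\psi(u,X,Z)]$.

In the second case the mean is $1/2$ for $u\sim P^n$ and at most $1/4$ for $u\sim Q^n$. Thus in both cases $0\le F_W\le1$ and

$$E(P^kF_W-Q^kF_W)\ge1/4.$$

By sufficiency we may take $F_W$ to be a function of the sample mean. Let $\Phi(x)=E_\xi F_W(x+\xi/\sqrt{2k})$. By the Cameron–Martin formula, $\Phi$ is differentiable along $\ell_2$, with

$$\nabla\Phi(x)=\sqrt{2k}\,E_\xi\big[\xi\,F_W(x+\xi/\sqrt{2k})\big].$$

Bessel's inequality gives $\|\nabla\Phi\|^2\le2k\cdot\frac14=k/2$.

Let $t$ be uniform on $[0,1]$, and let $\bar X$ and $\bar Y$ be means of $2k$ fresh draws. Adding independent noise to $t\bar X+(1-t)\bar Y$ produces a vector $V$ with conditional law $N(\theta+t\delta,I/(2k))$. Put $h=\nabla\Phi(V)$. Then

$$E\langle h,\delta\rangle=\int_0^1\frac d{dt}E\,\Phi\big(\theta+t\delta+\xi'/\sqrt{2k}\big)\,dt=E(P^kF_W-Q^kF_W)\ge\frac14.$$

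The estimator $h/(2k)$ has improvement at least $\frac1{4k}-\frac1{8k}=\frac1{8k}$. Hence

$$A_\epsilon(3(m+n),3n)\ge\frac1{8k}, \tag{15}$$

and $8(m,n)$ belongs to the stated region.

*Proof of the upper bound.* Suppose that $kA_\epsilon(m+n,n)\ge1$. Choose $\hat\delta(W)$ with improvement at least $1/(2k)$ throughout $\Omega(\Gamma,\epsilon)$. Here $W$ is the Gaussian array of its inputs, and any randomization is included as extra standard normal coordinates.

Fix a pair, and put $b=E\langle\hat\delta,\delta\rangle$ and $v=E\|\hat\delta\|^2<\infty$. Then $2b-v\ge1/(2k)$, so $b>0$ and $b^2\ge v/(2k)$.

Let $\bar W$ be the average of four independent copies of $W$, and let $W'=\bar W+\frac{\sqrt3}2\xi$. Then $W'$ has the law of $W$, and the standardized versions of $\bar W$ and $W'$ have correlation $1/2$. Define

$$\Sigma=E_\xi\big[\hat\delta(W')\otimes\hat\delta(W')\big],\qquad D=\langle\Sigma\delta,\delta\rangle.$$

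The operator $\Sigma$ is a statistic, and $E\operatorname{tr}\Sigma=v$.

Let $\mathcal E=\{D\le b^2/100\}$. By Lemma 1,

$$\frac{b^2}{100}\Pr(\mathcal E)\ \ge\ E\big[\mathbf 1_{\mathcal E}\langle\hat\delta(W'),\delta\rangle^2\big]\ \ge\ \Pr(\mathcal E)^2\,b^2,$$

so $\Pr(\mathcal E)\le0.01$. Also $\operatorname{tr}\Sigma\le100v$ with probability at least $0.99$. Thus, with probability at least $0.98$,

$$\rho:=D/\operatorname{tr}\Sigma\ \ge\ 10^{-4}/(2k).$$

Condition on such a $\bar W$. Let $w=\Sigma(\bar X-\bar Y)$, where the means use $n'=Ck$ fresh draws and $C$ is large enough that $n'\rho\ge800$. We have $\|\Sigma\delta\|^2\le D^2/\rho$ and $\operatorname{tr}\Sigma^2\le D^2/\rho^2$. Therefore

$$E\langle w,\delta\rangle=D,\qquad \mathrm{Var}\langle w,\delta\rangle\le\frac{2D^2}{n'\rho},\qquad E\|w\|^2\le\frac{2D^2}\rho.$$

With conditional probability at least $0.98$, both $\langle w,\delta\rangle\ge D/2$ and $\|w\|^2\le200D^2/\rho$.

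On these events, $\hat f(z)=\langle w,z\rangle$ is a $(c/k)$-witness. The series defining $w$ and $\hat f$ converge almost surely, and we set them to zero otherwise. The failure probability is at most $0.04<\frac12e^{-2}$. Theorem 1, applied at a constant multiple of $(m,n)$, completes the proof. ∎

### A.2 Proof of Theorem 4

**Lemma 2.** *Let $N\ge n$.*

(i) *Let $t_i\in[0,\infty]$ satisfy $D=\sum_ie^{-t_i^2/2}<\infty$. Suppose that $\sum_i\delta_i^2\,\mathbf 1\{n\delta_i^2<8t_i^2\}\le\epsilon^2/2$ throughout $\Omega(\Gamma,\epsilon)$. Then*

$$A_\epsilon(N,n)\ge\tfrac1{96}\min\{\epsilon^2,\ n\epsilon^4/D\}.$$

(ii) *Divide the first $ql$ coordinates into $q$ blocks of length $l$. Suppose that $\Gamma$ contains $0$ and every vector that has one entry $\pm\epsilon/\sqrt q$ in each block and is zero elsewhere. Then*

$$A_\epsilon(N,n)\le\epsilon^2\min\Big\{1,\ \frac{e^{2n\epsilon^2/q}-1}{2l}\Big\}.$$

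*Proof.* (i) Use $n$ draws from each law, and let $\sigma^2=2/n$. Let $h_i$ be the soft thresholding of $\bar X_i-\bar Y_i$ at level $\sigma t_i$. Then $\delta_iEh_i\ge0$. Moreover, $\delta_iEh_i\ge\delta_i^2/2$ when $|\delta_i|\ge2\sigma t_i$. Hence $E\langle h,\delta\rangle\ge\|\delta\|^2/4$.

Soft thresholding is 1-Lipschitz, and $E(|\xi_1|-t)_+^2\le e^{-t^2/2}$. So

$$E\|h\|^2\le2\|\delta\|^2+4D/n\le\kappa\|\delta\|^2,\qquad \kappa=2+4D/(n\epsilon^2).$$

The estimator $h/(4\kappa)$ has improvement at least $\epsilon^2/(16\kappa)$, which gives the claim.

(ii) Take $\mu=0$ and let $\theta$ be uniform on the stated nonzero vectors. Put $a=\epsilon/\sqrt q$, $t=a\sqrt n$ and $x=\sqrt n\,\bar Y$.

Within a block, the density of $x$ relative to the standard normal law is $e^{-t^2/2}l^{-1}\sum_j\cosh(tx_j)$. The posterior mean of $\theta_i$ is $a\sinh(tx_i)/\sum_j\cosh(tx_j)$. Since $\cosh\ge1$, the block contributes to (8) at most

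$$a^2\,l^{-1}E\sinh^2(t\xi_1)=a^2(e^{2t^2}-1)/(2l).$$

It also contributes at most $a^2$. Summing over the blocks proves (ii). ∎

*Proof of part (a).* Put $y=n\epsilon^2/s$. Since $\delta$ has at most $2s$ nonzero entries, (i) applies with $t_i^2=y/32$ for $i\le d$. Part (ii) applies with $q=s$ and $l=\lfloor d/s\rfloor\ge d/(2s)$. Using $ye^{y/64}\ge e^{y/64}-1$, we obtain

$$\frac{\epsilon^2}{96}\min\Big\{1,\frac sd(e^{y/64}-1)\Big\}\le A_\epsilon(N,n)\le\epsilon^2\min\Big\{1,\frac sd(e^{2y}-1)\Big\}.$$

The result follows from Theorem 3. ∎

*Proof of part (b).* The pair $(0,(\epsilon,0,0,\dots))$ shows that $A_\epsilon\le\epsilon^2$. We may therefore assume $n\epsilon^2\ge1$. By Theorem 3, it suffices to show that $A_\epsilon(N,n)$ is of order $\min\{\epsilon^2,n\epsilon^4/d_n\}$. Constants may now depend on $p$ and $\beta$.

For the lower estimate, take $t_i^2=4\log_+(i/(C_1d_n))$. Then $D\le2C_1d_n$. Since $\sum_i(i^\beta|\delta_i|)^p\le4$,

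$$\sum_i\delta_i^2\,\mathbf 1\{n\delta_i^2<8t_i^2\}\le4\sup_{i>C_1d_n}i^{-\beta p}(8t_i^2/n)^{1-p/2}\le C\,C_1^{-\beta p}\epsilon^2.$$

So (i) applies when $C_1$ is large.

For the upper estimate, let $q=\lceil n\epsilon^2\rceil$ and $c_1=2^{-1/(\beta p)}$. If $c_1d_n<q$, the bound $A_\epsilon\le\epsilon^2$ suffices. Otherwise take $l=\lfloor c_1d_n/q\rfloor$. The vectors in (ii) lie in $\Gamma$, because

$$(ql)^{\beta p}\,\epsilon^pq^{1-p/2}\le2(ql/d_n)^{\beta p}\le1.$$

Hence $A_\epsilon\le C\epsilon^2/l\le Cn\epsilon^4/d_n$. ∎

### A.3 Proof of Theorem 5

The proof is a boosting argument with the usual analysis of projected stochastic gradient steps. Convexity lets us subtract what has already been learned without leaving the class.

Let $\mathcal K=\Gamma-\Gamma$ in setting (G), and $\mathcal K=\mathcal P-\mathcal P$ in setting (D). This set is convex and weakly compact, hence closed. Let $\Pi$ be the projection onto it. For $v\in\mathcal K$, we represent $v$ as a difference by the pair of smallest norm, which is a Borel choice. Each round below uses fresh data.

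*Proof for setting (G).* By (15), some estimator with $6n$ draws from each law has improvement at least $\gamma=1/(16m)$ throughout $\Omega(\epsilon/6)$.

Let $v=\mu'-\theta'\in\mathcal K$ with $\|v\|\le\epsilon/2$. By shifting, halving and adding noise, we can turn draws from $P$ and $Q$ into draws with means $(\mu+\theta')/2$ and $(\theta+\mu')/2$. These means lie in $\Gamma$. Their difference $(\delta-v)/2$ has norm at least $\epsilon/4$. Let $h$ be twice the estimator applied to these draws. Then

$$E\|\delta-\Pi(v+h)\|^2\le E\|\delta-v-h\|^2\le\|\delta-v\|^2-4\gamma.$$

Iterate $v_t=\Pi(v_{t-1}+h_t)$ from $v_0=0$. Stop at the first time $\tau$ at which $\|v_\tau\|>\epsilon/2$ or $\tau=T$. Then $E[2\langle v_\tau,\delta\rangle-\|v_\tau\|^2]\ge4\gamma E\tau$. The improvement of $v_\tau/2$ is therefore at least

$$E\big[2\gamma\tau+\tfrac14\|v_\tau\|^2\big]\ge\min\{2\gamma T,\ \epsilon^2/16\}\ge c/m_T.$$

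At most $6Tn$ draws from each law are used, so Theorem 3 gives the result. ∎

*Proof for setting (D).* Let $p$ and $q$ be the true densities, and let $\delta=p-q$. Norms and inner products are those of $L^2(\nu)$. Put $\alpha=e^{-10L}$. By (9) and Theorem 2, a learner with $Cn$ draws from each law attains gain at least $\kappa^2=cL/m\le1$, with probability at least $1-\alpha$, throughout $\Omega(\epsilon/6)$.

*One round.* Let $v=p'-q'\in\mathcal K$ with $\|v\|\le\epsilon$. The densities $(p+q'+1)/3$ and $(q+p'+1)/3$ lie in $\mathcal P$, and we can sample from them. Their total variation distance is $\|\delta-v\|_1/6\ge\epsilon/6$. For this pair, (4) gives

$$G(f)\le\tfrac13\big(\langle f,\delta-v\rangle-\|f\|^2\big).$$

Run the learner on this pair and put $h=\hat f/\|\hat f\|$, with $h=0$ if the norm vanishes. Let $a=\langle h,\delta-v\rangle/\kappa$. By the last display, $a\ge1$ with probability at least $1-\alpha$.

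Next we validate $h$. A block of $\lceil32B/\kappa^2\rceil$ fresh draws from each of $p$ and $q$ gives an unbiased estimate of $a$ with variance at most $1/16$. Form $80L$ such estimates. Keep $h$ if at least half of them exceed $1/2$, and otherwise replace $h$ and $a$ by zero.

If $a\ge1$, the inequalities of Chebyshev and Hoeffding show that $h$ is discarded with probability at most $\alpha$. If $a<0$, those of Chebyshev and Markov show that it is kept with probability at most $1/(8a^2)$. After validation, $\zeta=(1-a)_+$ therefore satisfies

$$E\zeta^2\le\alpha+\alpha\,(2+2/8)\le4\alpha.$$

A round uses at most $CBn$ draws from each law.

*Iteration.* Start from $v_0=0$ and set $v_t=\Pi(v_{t-1}+\kappa h_t/2)$. Stop at the first time $\tau$ at which $\|v_\tau\|>\epsilon$ or $\tau=T$, and put $\zeta_t=0$ for $t>\tau$. Projection does not increase the distance to $\delta$, so

$$2\langle v_\tau,\delta\rangle-\|v_\tau\|^2\ge\kappa^2\sum_{t\le\tau}\big(\tfrac34-\zeta_t\big). \tag{16}$$

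Let $\bar\zeta_t\le2\sqrt\alpha\le1/4$ be the conditional mean of $\zeta_t$ given the earlier rounds. The martingale $\sum_{i\le t}(\zeta_i-\bar\zeta_i)/i$ has second moment at most $7\alpha$. By Doob's inequality, it stays in $[-1/8,1/8]$ with probability at least $1-448\alpha\ge1-\frac12e^{-L}$.

On this event, summation by parts gives $\sum_{i\le t}\zeta_i\le t/2$ for all $t$. The right side of (16) is then at least $\kappa^2\tau/4$, and so

$$\frac{\langle v_\tau,\delta\rangle}{\|v_\tau\|}\ \ge\ \tfrac12\max\{\|v_\tau\|,\ \kappa\sqrt\tau\}\ \ge\ \tfrac12\min\{\epsilon,\ \kappa\sqrt T\}.$$

Finally, $\mathrm{Var}_Pv_\tau+\mathrm{Var}_Qv_\tau\le2B\|v_\tau\|^2$. Thus a jointly measurable version of $v_\tau$, which exists by separability, is a $cL/(Bm_T)$-witness. It is learned from at most $CBTn$ draws from each law. Theorem 1 completes the proof. ∎
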